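# Polyhedra that need nearly half of their edges as guards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urrutia conjectured that every polyhedron of genus zero with $m$ edges can be guarded by $m/6+O(1)$ of its edges. We disprove this by constructing polyhedra, homeomorphic to a ball, that need $(1/2-o(1))m$ edge guards. We also lower the general upper bound from $5m/6$ to $4m/5$, and disprove a conjecture of Viglietta on face guards.

## 1. Introduction

A *polyhedron* $\mathcal P\subset\mathbb R^3$ is a compact connected 3-manifold with piecewise-linear boundary. Its faces are the maximal connected flat pieces of the boundary. Thus every edge lies in two different faces, and every vertex lies on at least three edges. Two points *see* each other if the segment joining them lies in $\mathcal P$. A set of closed edges (or faces) *guards* $\mathcal P$ if every point of $\mathcal P$ sees a point of one of them.

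**Previous results.** Urrutia [13] conjectured that $m/6+O(1)$ edge guards suffice for a polyhedron of genus zero with $m$ edges; see also [1]. This matches the best previously known lower bound, given by a box with tetrahedral spikes. Cano, Tóth and Urrutia [1] proved the upper bound $27m/32$, and $5m/6+1/12$ when the 1-skeleton is connected. The journal version, with Viglietta [2], gives $5m/6$ in general.

For polyhedra with $f$ faces, $\lfloor f/2\rfloor-1$ face guards suffice [14]. The best known lower bounds were $\lfloor f/5\rfloor$ for closed faces [11] and $\lfloor f/4\rfloor$ for open faces [14]. Viglietta [14] conjectured that both are tight.

**New results.**

**Theorem 1.** *For every $\varepsilon>0$ and all sufficiently large $m$, there is a polyhedron homeomorphic to a ball, with at most $m$ edges, that needs at least $(1/2-\varepsilon)m$ edge guards.*

**Theorem 2.** *Every polyhedron with $m$ edges, of any genus, can be guarded by at most $4m/5$ edges.*

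**Theorem 3.** *For every $\varepsilon>0$ there are arbitrarily large polyhedra homeomorphic to a ball of each of the following kinds.*

*(a) All faces are triangles, no four vertices are coplanar, and at least $(1/3-\varepsilon)m$ of the $m$ edges are needed as guards.*

*(b) At least $(1/3-\varepsilon)f$ of the $f$ faces are needed as guards.*

The lower bounds are proved for closed guards, so they also hold for open guards. By Theorem 3(a), Urrutia's conjecture fails even for simplicial polyhedra in general position.

**Method.** Our construction loosely resembles the work of Karavelas and Tsigaridas [7] on curvilinear galleries. They replace each wall by a chain of auxiliary pieces, three-colour the result, and pay for two of the three colour classes.

In Section 2 we replace the walls around a point by chains of triangular prisms with three-coloured edges, so that one prescribed colour is invisible. In Section 3 we interlace many such traps, which forces almost every prism to pay for two of its three colours. In Section 4 we join the prisms into a polyhedron at a cost of four edges each. For the upper bound in Section 5 we discard one class and repair the guard set.

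The six main walls of our trap come from Seidel's polyhedron [9, Ch. 10]; see also [12]. Geometric uses of the Hales–Jewett and Gallai theorems appear in [3, 4, 5, 10]. The four edge classes of Section 5, and the use of an edge cover, come from [1].

We use two published theorems. A *combinatorial line* in $\Sigma^n$ is obtained by fixing the letters outside a nonempty set $J$ of positions and letting one common letter of $\Sigma$ fill all positions in $J$.

**Density Hales–Jewett theorem [6].** For every finite set $\Sigma$, every $\delta>0$ and all sufficiently large $n$, every subset of $\Sigma^n$ of size at least $\delta|\Sigma|^n$ contains a combinatorial line.

**Tutte–Berge formula [8].** Every finite graph $G$ has a vertex set $S$ such that a maximum matching has size $|S|+\sum_C\lfloor |C|/2\rfloor$, where $C$ ranges over the components of $G-S$.

## 2. Traps

Write points of $\mathbb R^3$ as $(y,t)$ with $y=(x,z)$, and call $t$ the *time*. Identify $\mathbb R^2$ with the plane $\Pi=\{t=0\}$. Let
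$$T=\operatorname{conv}\{(-1,-1),(1,-1),(0,1)\},$$
and colour its vertices $1,2,3$. For $v,c\in\mathbb R^2$ and $s>0$, define the *prism with velocity $v$*
$$P(v,c,s)=\{(y,t): y\in tv+c+sT\}.$$
Its three edges are lines, which inherit the colours of the vertices of $T$.

Given a family of convex sets, call a point $q$ *hidden* if the segment from the origin to $q$ meets the interior of a member. For a colour $\chi$, a *$\chi$-trap* is a finite family of prisms, none containing the origin, such that:

- **(T1)** the prisms are pairwise disjoint and have distinct velocities;
- **(T2)** every ray from the origin meets the interior of a prism;
- **(T3)** every point of every edge of colour $\chi$ is hidden.

**Lemma 4 (stability).**

*(a) Two disjoint prisms with different velocities stay disjoint under small changes of their parameters.*

*(b) Let finitely many prisms miss the origin and satisfy (T2) and (T3). There is an $R$ such that, after any sufficiently small perturbation of the three half-spaces defining each prism, the following holds. The perturbed sets miss the origin, every $q$ with $|q|\ge R$ is hidden, and every point of a perturbed line of colour $\chi$ is hidden.*

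*In particular, being a $\chi$-trap is an open condition on the parameters.*

*Proof.* (a) Let $\varphi$ be a nonzero linear functional on $\mathbb R^2$ with $\varphi(v-v')=0$. Then $P(v,c,s)$ and $P(v',c',s')$ are disjoint exactly when the compact intervals $\varphi(c+sT)$ and $\varphi(c'+s'T)$ are disjoint.

(b) Being hidden is an open condition jointly in the point and the half-spaces. By (T2) and compactness, some sphere $|q|=R$ consists of hidden points. This sphere, together with the parts of the lines of colour $\chi$ inside it, is a compact set of hidden points. A neighbourhood of this set therefore stays hidden under all small perturbations. Every point beyond a hidden point is also hidden. ∎

An *$\eta$-triangle* is a positive homothet of $\operatorname{conv}\{(-1,0),(1,0),(0,\eta)\}$. Its horizontal side is its *base*, and the opposite vertex is its *top*. A compact segment $\sigma\subset\Pi$ is *admissible* in either of two cases:

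- **(A)** $\sigma\subset\{z>0\}$. Put $\sigma^*=\sigma$.
- **(B)** $\sigma$ crosses the $x$-axis transversally at an interior point $q\neq0$. Put $\sigma^*=\sigma\cup[q,20q]$.

**Lemma 5 (replacing a wall).** *Let $\sigma$ be admissible, and let $U$ be a neighbourhood of $\sigma^*$. For every sufficiently small $\eta>0$ there is a finite sequence of $\eta$-triangles in $U$ such that:*

1. *each is strictly separated by a line from the union of its predecessors;*
2. *every ray from the origin that meets $\sigma$ meets the interior of a triangle;*
3. *all tops are hidden.*

*Proof.* We repeatedly use the fact that a transversal crossing of the relative interior of a side meets the interior of the triangle.

**Case (A).** By compactness, there are finitely many horizontal segments in the interior of $U\cap\{z>0\}$ whose relative interiors meet all rays through $\sigma$. Dilate them slightly about the origin to make their heights distinct. Erect $\eta$-triangles on them, ordered by height. For small $\eta$ the triangles lie in $U$ and have disjoint height ranges. Moreover, the segment from the origin to each top crosses the base of the same triangle near its midpoint.

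**Case (B).** After scaling and possibly reflecting $x$, we have
$$\sigma=\{(1+\mu z,z):-h_-\le z\le h_+\},\qquad h_\pm>0.$$
Use the coordinates $x'=x-\mu z$ and $\zeta=z/\eta$, and put $\xi=-\mu\eta$. Now $\sigma$ lies on the line $x'=1$. An $\eta$-triangle with *corner* $(a,a')$ and *size* $s$ has vertices
$$(a,a'),\qquad(a+2s,a'),\qquad(a+(1+\xi)s,\ a'+s).$$

Fix a small $\beta\in(0,1/100)$, and take $\eta$ so small that $|\xi|<\beta$ and $h_\pm/\eta>3$. Put $\zeta_k=3(1+\beta)^k$, and let $n_\pm$ be the least index with $\zeta_{n_\pm}\ge h_\pm/\eta$. For $0\le k\le n_\pm$, let $E_k^\pm$ be the triangle with corner $(1-\beta,\pm\zeta_k)$. Give $E_0^-$ size $8$, give $E_0^+$ size $5/2$, and give all the others size $\beta$.

In the original coordinates, $E_0^\pm$ lie within $\beta+O(\eta)$ of $[q,20q]$, and the other triangles lie within $O(\beta)$ of $\sigma$. So all lie in $U$ when $\beta$ and $\eta$ are small.

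*Property 1.* Use the order $E_0^-,E_0^+,E_1^+,\dots,E_{n_+}^+,E_1^-,\dots,E_{n_-}^-$. On a triangle of size $s$, the functional $x'-(1+\xi)\zeta$ ranges over an interval of length $2s$ and is smallest at the corner. This minimum drops by $6(1+\xi)>5$ from $E_0^-$ to $E_0^+$. It drops by at least $3\beta(1+\xi)>2\beta$ from $E_{k-1}^+$ to $E_k^+$. This separates each $E_k^+$ from its predecessors. For $k\ge1$, a horizontal line separates $E_k^-$ from its predecessors, since $\zeta_k-\beta>\zeta_{k-1}$.

*Property 2.* The top of $E_0^-$ is $(9-\beta+8\xi,5)$. The ray through it has slope $r_0\in(0.55,0.57)$. Consider a ray of slope $r$ that meets $\sigma$.

- If $-3\le r<r_0$, it crosses the left side of $E_0^-$.
- If $r_0\le r\le3$, it reaches height $3$ at $x'\in[1,5.5]$, so it crosses the base of $E_0^+$.
- If $\zeta_{k-1}\le\pm r\le\zeta_k$, it reaches height $\pm\zeta_{k-1}$ at $x'\in[1/(1+\beta),1]$, so it crosses the base of $E_{k-1}^\pm$.

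*Property 3.* The segments from the origin to the tops of $E_0^-$ and $E_0^+$ have slopes in $[r_0,3]$ and end above height $3$. Both therefore cross the base of $E_0^+$.

Let $k\ge1$. The segment to the top of $E_k^+$ passes height $\zeta_k$ at $x'=(1+\xi\beta)\vartheta$, where $\vartheta=\zeta_k/(\zeta_k+\beta)$. The segment to the top of $E_k^-$ passes height $-\zeta_{k-1}$ at $x'=(1+\xi\beta)\vartheta$, where $\vartheta=\zeta_{k-1}/(\zeta_k-\beta)$. In both cases
$$1/(1+\beta)<\vartheta<1\qquad\text{and}\qquad 1-\beta^2<1+\xi\beta<1+\beta,$$
so $1-\beta<x'<1+\beta$. The two segments thus cross the bases of $E_k^+$ and $E_{k-1}^-$, respectively. ∎

**Proposition 6.** *A $\chi$-trap exists for each colour $\chi$.*

*Proof.* A *wall* is a strip $\sigma+\mathbb Rd$, where $\sigma$ is admissible and $d\notin\Pi$. Its *extension* is $\sigma^*+\mathbb Rd$. We first find fourteen walls that meet every ray from the origin and have pairwise disjoint extensions.

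**Six walls.** Put $b=1/40$, and define coordinates $(X,Y,Z)$ by
$$x=Z,\qquad z=Y-bZ,\qquad t=X-b^2Z .$$
For $0<\gamma<1/2$, let
$$\begin{aligned}
A_\pm&=\{X=\pm1,\ |Z\mp\gamma Y|\le1-\gamma\},\\
B_\pm&=\{Y=\pm1,\ |X|\le1-\gamma\},\\
C_\pm&=\{Z=\pm1,\ |Y|\le1-\gamma\}.
\end{aligned}$$
In the new coordinates their directions are $(0,1,\pm\gamma)$, $(0,0,1)$ and $(1,0,0)$. None lies in $\Pi$.

On $A_\pm\cap\Pi$ we have $Z=\pm b^{-2}$, so $Y\ge(b^{-2}-1)/\gamma>1/b\ge bZ$. Hence $z>0$, and these segments are of type (A).

The $x$-axis is spanned by $(b^2,b,1)$. It crosses $B_\pm$ at $\pm(b,1,1/b)$ and $C_\pm$ at $\pm(b^2,b,1)$, so these four walls are of type (B). Since $20b=1/2$, their extensions satisfy
$$B_\pm^*\subset\{\pm Y\ge1,\ |X|\le1-\gamma\},\qquad C_\pm^*\subset\{\pm Z\ge1,\ |Y|\le1-\gamma\}.$$
A point of $A_\pm$ has $|X|=1$, and if it has $|Y|<1$ then it has $|Z|<1$. So the six extensions are pairwise disjoint.

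The ray through $(X,Y,Z)$ meets one of the six walls if
$$|Z|+\gamma|Y|<(1-\gamma)|X|,\quad\text{or}\quad |X|<(1-\gamma)|Y|,\quad\text{or}\quad |Y|<(1-\gamma)|Z|.$$
As $\gamma\to0$, the remaining rays accumulate only at the eight directions $q_1,\dots,q_8=(\pm1,\pm1,\pm1)$. None of these lies in $\Pi$.

**Eight more walls.** Choose points $p_1,\dots,p_8\in\Pi\cap\{z>0\}$ and put $d_k=q_k-p_k$. We require
$$\det(d_k,d,p_k)=\det(q_k,d,p_k)\ne0$$
whenever $d$ is a coordinate vector of the system $(X,Y,Z)$ or $d=d_l$ with $l\ne k$. Since $q_k\notin\Pi$, each determinant is a nonzero polynomial in $p_1,\dots,p_8$. So a generic choice works.

Let $\sigma_k\subset\Pi$ be a horizontal segment centred at $p_k$, so short that none of these functionals $\det(d_k,d,\cdot)$ vanishes on it. The wall $D_k=\sigma_k+\mathbb Rd_k$ contains $q_k$ in its relative interior, and its plane misses the origin. Hence it meets all rays close to the direction $q_k$.

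Now fix $\gamma$ so small that the fourteen walls meet every ray, and that $\det(d_k,d,\cdot)$ also has no zero on $\sigma_k$ for $d=(0,1,\pm\gamma)$.

Dilate $D_1,\dots,D_8$ about the origin, one after another. This does not change which rays they meet. If an earlier wall has direction $d$, then $\det(d_k,d,\cdot)$ is bounded on its extension and bounded away from zero on $D_k$. A sufficiently large dilation therefore makes $D_k$ disjoint from all earlier extensions.

**From walls to prisms.** The extensions are pairwise disjoint finite unions of closed convex polyhedral sets. So they are at positive distance from each other and from the origin. Apply Lemma 5 to each wall $\sigma+\mathbb Rd$, with small neighbourhoods and a common $\eta$, and replace the wall by the sets $E+\mathbb Rd$, where $E$ ranges over the resulting triangles.

Some linear automorphism of $\Pi$ carries the $\eta$-triangles to positive homothets of $T$, with tops of colour $\chi$. Apply it, leaving $t$ unchanged. We obtain pairwise disjoint prisms that miss the origin. Projecting to $\Pi$ along the direction of each wall, we see that (T2) and (T3) follow from properties 2 and 3 of Lemma 5.

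It remains to make the velocities distinct. Every subfamily of at least two prisms with a common velocity can be split into two nonempty parts by a plane that misses them all. For prisms from one wall, this is property 1. Otherwise the prisms come from the pair $B_\pm$ or the pair $C_\pm$, and we use the image of the plane $Y=0$ or $Z=0$.

Split a velocity class by such a plane $H$. Add a small nonzero vector parallel to $H\cap\Pi$ to the velocities on one side, keeping the sections at time $0$ fixed. The moved prisms stay disjoint from each other and stay on their side of $H$. Lemma 4 preserves disjointness from the other classes, as well as (T2) and (T3). The two new classes inherit the splitting property. Repeating this step gives (T1). ∎

## 3. Weaves

Consider finitely many rays
$$\rho_i=\{(y_i+tv_i,t):t\ge t_i\},$$
each with an *offset* $c_i\in\mathbb R^2$. If $\rho_i$ passes through a point $p$ at time $\tau>t_i$, its *local prism* at $p$ is $P(v_i,c_i,\tau-t_i)$. This describes a thin cone along $\rho_i$ under magnification at $p$. The family is a *weave* if:

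- **(W1)** the $z$-components of the $v_i$ are distinct;
- **(W2)** whenever two rays meet, they do so strictly after both have started, and their local prisms there are disjoint.

A point $p$ is a *$\chi$-joint* if the local prisms of all rays through $p$ form a translate of a $\chi$-trap by a vector of $\Pi$.

**Proposition 7.** *For every $\delta>0$ there is a weave, with $N$ rays say, such that every set of at least $\delta N$ rays contains, for each colour $\chi$, all the rays through some $\chi$-joint.*

*Proof.* **Step 1: velocities.** Fix one trap of each colour. Let the disjoint union $\Sigma=\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$ index their prisms $P(v_\alpha,c_\alpha,s_\alpha)$. Take $V=\Sigma^\ell$, with $\ell$ so large that every subset of density at least $\delta/2$ contains a combinatorial line. For $u\in V$, put $v_u=\sum_jv_{u_j}$.

For each combinatorial line and each colour $\chi$, form the set $h$ of those words on the line whose variable letter lies in $\Sigma_\chi$. Call $h$ a *block* of colour $\chi$, and let $\mathcal H$ be the set of blocks. Two distinct words lie on at most one combinatorial line. Hence:

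> (1) Two distinct words lie in at most one block.

The velocities along a line have the form $v_0+kv_\alpha$, where $\alpha$ is the variable letter and $k\ge1$. The linear map $(y,t)\mapsto(y+tv_0/k,\ t/k)$ carries $P(v,c,s)$ to $P(v_0+kv,c,s)$. So each block $h$ comes with a trap
$$\{P(v_u,c_{h,u},s_{h,u}):u\in h\}$$
of its own colour. By Lemma 4, these remain traps if we perturb the $v_u$ slightly and independently.

Put $d_u=(v_u,1)$, and let $e$ be the unit vector of the $x$-axis. Perturb so that the $v_u$ have distinct $z$-components. Define the planes
$$\Lambda_{uu'}=\operatorname{span}(d_u,d_{u'})\quad(u\ne u'),\qquad\Lambda_{uu}=\operatorname{span}(d_u,e).$$
We may also arrange the following.

> (2) For distinct $r,r'\in h$, the vector $s_{h,r}d_r-s_{h,r'}d_{r'}$ lies in $\Lambda_{uu'}$ only if $\{u,u'\}=\{r,r'\}$.

Indeed, suppose that $r\notin\{u,u'\}$. Changing $v_r$ moves the vector freely parallel to $\Pi$, while $\Lambda_{uu'}\neq\Pi$ stays fixed. So each forbidden incidence is a nontrivial polynomial condition.

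**Step 2: starting points.** Take the new alphabet $\mathcal A=\{(h,u):u\in h\in\mathcal H\}$. Choose points $g_h\in\mathbb R^3$, and put
$$a_{h,u}=g_h-s_{h,u}d_u,\qquad\Omega_h=\{g_h\}\cup\{a_{h,u}:u\in h\}.$$
Choose the $g_h$ generically, so that for $h\ne h'$ no vector of $\Omega_h-\Omega_{h'}$ lies in any $\Lambda_{uu'}$. Together with (2), this gives:

> (3) If $\alpha,\alpha'\in\mathcal A$ are distinct and $a_\alpha-a_{\alpha'}\in\Lambda_{uu'}$, then $\{\alpha,\alpha'\}=\{(h,u),(h,u')\}$ for some $h$. In particular, $u\neq u'$.

Choose $n$ so that every subset of $\mathcal A^n$ of density at least $\delta/(2|\mathcal H|)$ contains a combinatorial line. Choose $\lambda_1,\dots,\lambda_n>0$ with the following property.

> (4) If each $\omega_j$ is a difference of two points of $\bigcup_h\Omega_h$, and $\sum_j\lambda_j\omega_j\in\Lambda_{uu'}$, then every $\omega_j$ lies in $\Lambda_{uu'}$.

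This only requires avoiding finitely many hyperplanes of $\mathbb R^n$.

For $w\in\mathcal A^n$, put
$$a(w)=\sum_j\lambda_ja_{w_j},\qquad c(w)=\sum_j\lambda_jc_{w_j}.$$
For each $(w,u)\in\mathcal A^n\times V$, take the ray from $a(w)$ in direction $d_u$, with offset $c(w)$.

**Step 3: crossings.** Rays with the same $w$ share their starting point. We remove these intersections in Step 5.

Suppose that $w\ne w'$ and that the lines supporting $(w,u)$ and $(w',u')$ meet. Then $a(w)-a(w')\in\Lambda_{uu'}$. By (3) and (4),
$$a(w)-a(w')\notin\Lambda_{uu},\tag{5}$$
so $u\ne u'$. For the same reason, in every position where $w$ and $w'$ differ, their letters are $(h,u)$ and $(h,u')$ in some order. By (1), the block $h$ is the same in all these positions. Hence, for some signed sum $\mu$ of the $\lambda_j$,
$$a(w)-a(w')=\mu(s_{h,u'}d_{u'}-s_{h,u}d_u),\qquad c(w)-c(w')=\mu(c_{h,u}-c_{h,u'}).$$
By (5), $\mu\ne0$. The lines meet at
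$$a(w)+\mu s_{h,u}d_u=a(w')+\mu s_{h,u'}d_{u'}.$$
If $\mu<0$, this point precedes both rays. If $\mu>0$, the two local prisms are obtained from two prisms of the trap of $h$ by dilating by $\mu$ and translating by $c(w)-\mu c_{h,u}$. They are therefore disjoint.

**Step 4: joints.** Fix a block $h$ and a combinatorial line $\{w^\alpha:\alpha\in\mathcal A\}$, with variable positions $J$ and fixed letters $w_j$ for $j\notin J$. Put
$$\lambda=\sum_{j\in J}\lambda_j,\qquad p=\lambda g_h+\sum_{j\notin J}\lambda_ja_{w_j}.$$
For each $u\in h$, the ray $(w^{(h,u)},u)$ reaches $p$ at time $\lambda s_{h,u}$ after its start. The local prisms of these rays form the trap of $h$, dilated by $\lambda$ and translated by $\sum_{j\notin J}\lambda_jc_{w_j}$.

No other supporting line passes through $p$. Suppose that the line of $(w',u)$ does, and apply (4) to $p-a(w')\in\Lambda_{uu}$. For $j\notin J$, (3) gives $w'_j=w_j$. For $j\in J$ we get $g_h-a_{w'_j}\in\Lambda_{uu}$. Thus $w'_j=(h,r)$ with $d_r\in\Lambda_{uu}$. The velocities have distinct $z$-components, so $r=u$. Hence $p$ is a joint of the colour of $h$.

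Now let $\mathcal X\subset\mathcal A^n\times V$ have density at least $\delta$, and fix $\chi$. For at least a $\delta/2$ fraction of the words $w$, the set $\mathcal X_w=\{u:(w,u)\in\mathcal X\}$ has density at least $\delta/2$. Each such set contains a block of colour $\chi$. So a single block $h$ of colour $\chi$ is contained in $\mathcal X_w$ for at least a $\delta/(2|\mathcal H|)$ fraction of the words. These words contain a combinatorial line. All rays through the corresponding joint belong to $\mathcal X$.

**Step 5: two perturbations.** Advance every starting point a little along its ray. Now any two supporting lines that meet do so either strictly before both starts or strictly after both starts.

Next apply the projective map $(y,t)\mapsto(y,t)/(1-\kappa t)$, with $\kappa>0$ small, to the lines and their starting points. Keep the offsets, and let the new rays run forward in time. The line $y=y_i+tv_i$ becomes
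$$y=y_i+t(v_i+\kappa y_i).$$
Existing intersection points move slightly and keep the same lines through them. New intersections can occur only at time $-1/\kappa$, before all the rays start. By Lemma 4, (W2) now holds and all the joints survive.

By (5), two rays that had the same velocity have vectors $y_i$ with different $z$-components. All other pairs already had velocities with different $z$-components. So (W1) holds for small $\kappa$. ∎

## 4. The lower bounds

Fix $\delta>0$ and a weave from Proposition 7. Scaling all rays and offsets by a common positive factor preserves its properties. By (W1), two distinct rays have equal $z$-coordinates at no more than one time. Scale so that their $x$-coordinates differ by less than $1$ at all such times. Then:

> (6) For all $i,i'$ and all distinct integers $j,j'$, the rays $\rho_i+je$ and $\rho_{i'}+j'e$ are disjoint.

Fix an even $K\ge2$. All assertions below hold for sufficiently large $L$, with constants depending on the weave and on $K$.

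**Combs.** For $1\le i\le N$ and $1\le j\le K$, define the *tooth* $S_{ij}$ to be the tetrahedron whose section at time $t\in[t_i,L]$ is
$$y_i+tv_i+je+(-1)^j\Big((1-\theta)\frac{c_i}{L}+\theta T\Big),\qquad\theta=\frac{t-t_i}{L-t_i}.\tag{7}$$
Its apex is at time $t_i$ and its base is at time $L$. Its three lateral edges inherit the colours of $T$.

For fixed $i$, the bases are a common translate of the triangles $je+(-1)^jT$. These point alternately down and up, and they tile a parallelogram, with consecutive triangles sharing a side.

Two teeth with the same $i$ meet only at time $L$. Indeed, a nonzero functional that weakly separates their bases strictly separates the interior points corresponding to $je$ and $j'e$. It therefore strictly separates the apexes, in the same order. By convexity, it strictly separates all sections with $\theta<1$.

The lateral faces of the even teeth along one long side of the parallelogram are coplanar, because they are parallel to $e$ and are translates of each other along $e$. The same holds for the odd teeth along the other long side. Take these two planes, and the planes of the two lateral faces at the short sides. These four planes cut a convex polytope out of the slab $L\le t\le L+1$, and its sections are parallelograms. Call it the *spine*. The spine together with its $K$ teeth is the $i$-th *comb*.

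**Magnification.** Let $p\in\rho_i$ have time $\tau>t_i$, and consider the map
$$q\longmapsto(-1)^jL\,(q-p-je).\tag{8}$$
By (7), the image of $S_{ij}$ has section $t'v_i+(1-\theta)c_i+L\theta T$ at the new time $t'$. As $L\to\infty$, we have $\theta\to0$ and $L\theta\to\tau-t_i$, uniformly for bounded $t'$. So the three lateral half-spaces of the tooth converge to those of the local prism, with matching colours, while the base recedes to infinity.

**Different combs are disjoint.** Suppose that combs $i\ne i'$ have a common point for arbitrarily large $L$. At time $t$, the $z$-coordinates of comb $i$ are within $O((1+|t|)/L)$ of that of $\rho_i$. By (W1), the common points have bounded times.

Pass to a subsequence on which they lie in fixed teeth $S_{ij}$ and $S_{i'j'}$. They are then within $O(1/L)$ of both $\rho_i+je$ and $\rho_{i'}+j'e$, so these rays meet. By (6), $j=j'$, and $\rho_i,\rho_{i'}$ meet at a point $p$. The rays are not parallel, so the common points are within $O(1/L)$ of $p+je$. Their images under (8) accumulate at a point of both local prisms. This contradicts (W2).

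**The polyhedron.** Take a box with one facet in the plane $t=L+1$. Choose it so that the ends of the spines lie in the relative interior of this facet and the rest of every comb lies in the interior of the box. Let $\mathcal P$ be the closure of the box minus the combs.

The boundary of $\mathcal P$ is obtained from that of the box by replacing $N$ disjoint parallelograms with disjoint discs. It is a piecewise-linear sphere, so $\mathcal P$ is a ball.

Each comb contributes $3K$ lateral edges of teeth, $K-1$ sides shared by consecutive bases, and at most $8$ further edges on the spine. The remaining sides of the bases lie inside faces of $\mathcal P$. So the number of edges is at most
$$N(4K+7)+12.\tag{9}$$
Distinct lateral edges of teeth lie in distinct edges of $\mathcal P$.

**Lemma 8.** *Let $p$ be a $\chi$-joint and let $1\le j\le K$. Some point of $\mathcal P$ sees no part of $\partial\mathcal P$ outside the teeth $S_{ij}$ with $p\in\rho_i$. The only edges it sees are lateral edges of these teeth with colours other than $\chi$.*

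*Proof.* Let the local prisms at $p$ be a trap translated by $c\in\Pi$, and take $R$ from Lemma 4(b) for that trap. Put
$$p^*=p+je+(-1)^jc/L .$$
For large $L$, the closed ball of radius $R/L$ about $p^*$ lies in the interior of the box. By (6), it meets no spine, and no tooth other than those listed. The map (8), followed by translation by $-c$, takes $p^*$ to the origin. It takes the lateral half-spaces of the listed teeth to small perturbations of those of the trap. Now apply Lemma 4(b), noting that the interior of a tooth lies outside $\mathcal P$. ∎

There are finitely many joints, so one value of $L$ works for all of them.

**Proof of Theorem 1.** Let $\Gamma$ be a guarding set of edges. Call a tooth *$\chi$-poor* if neither of its two lateral edges of colour other than $\chi$ is contained in an edge of $\Gamma$.

Fix $j$ and $\chi$. Fewer than $\delta N$ of the teeth $S_{1j},\dots,S_{Nj}$ are $\chi$-poor. Otherwise Proposition 7 would give a $\chi$-joint all of whose teeth with index $j$ are $\chi$-poor, and Lemma 8 would give an unguarded point.

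A tooth with at most one guard on its lateral edges is $\chi$-poor for some $\chi$. So at most $3\delta NK$ teeth have fewer than two guards, and
$$|\Gamma|\ge2(1-3\delta)NK.\tag{10}$$
Take $\delta=\varepsilon/2$, and let $K$ be the largest even integer for which (9) is at most $m$. As $m\to\infty$ with $N$ fixed, $NK/m\to1/4$. So (10) exceeds $(1/2-\varepsilon)m$ for large $m$. ∎

**Proof of Theorem 3.** (a) Triangulate $\partial\mathcal P$, keeping every lateral face of a tooth as a triangle. This can be done with $\nu=N(2K+6)+8$ vertices. Each comb supplies $K$ apexes, $K+2$ base vertices and four vertices at time $L+1$, and the box supplies eight more. By Euler's formula there are $3\nu-6=6NK+18N+18$ edges.

No added edge meets a ball used in Lemma 8. Perturb the vertices slightly into general position. The surface stays embedded, and Lemma 8 remains valid by Lemma 4(b). So (10) still holds. Take $\delta$ small and let $K\to\infty$.

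(b) Use only the $N$ teeth $S_{i2}$, without spines, and remove them from a box with a facet in the plane $t=L$. The result is a ball with $f=3N+6$ faces, and Lemma 8 holds for it with $j=2$. By Proposition 7 and Lemma 8, fewer than $\delta N$ teeth can be left without a guard on one of their three faces. So at least $(1-\delta)N$ face guards are needed. A joint lies on more than one ray, so $N>1/\delta$. Let $\delta\to0$. ∎

## 5. The upper bound

**Lemma 9.** *Let $G$ be a compact polygonal region in the plane, possibly with holes, with no vertical side. Let $p$ be an interior point that is not collinear with two vertices and not vertically aligned with a vertex. Then $p$ sees the left endpoint of some side and the right endpoint of some side.*

*Proof.* Let $q_1,\dots,q_k$ be the vertices visible from $p$, in counterclockwise order, with indices taken cyclically. All rays strictly between $q_i$ and $q_{i+1}$ first hit the same side $s_i$. Each $q_i$ is an endpoint of $s_{i-1}$ or of $s_i$.

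If some $s_i$ has both $q_i$ and $q_{i+1}$ as endpoints, we are done. Otherwise, whenever $q_i$ is an endpoint of $s_i$, the vertex $q_{i+1}$ must be an endpoint of $s_{i+1}$. So either $p$ sees the clockwise endpoint of every $s_i$, or it sees the counterclockwise endpoint of every $s_i$. In both cases, the sides directly above and below $p$ supply one left and one right endpoint. ∎

**Proof of Theorem 2.** Choose coordinates $(x,z,t)$ so that the vertices have distinct $x$-coordinates and distinct $t$-coordinates, and no face is parallel to the $z$-axis. Regard $z$ as height and $x$ as increasing to the right. Call a face a *floor* if $\mathcal P$ lies locally above it, and a *ceiling* otherwise.

Partition the edge set $E$ into four classes. The class $E_F$ consists of the edges between two floors, and $E_C$ of those between two ceilings. Any other edge appears in the slices $t=\text{const}$ either as the left endpoint of both incident sides or as the right endpoint of both. These edges form the classes $E_L$ and $E_R$, respectively.

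The set of points that see a given closed edge is closed. So it suffices to guard almost every interior point $p$, and we assume that $p$ is generic.

Lemma 9, applied in the slice through $p$, shows that *each of $E\setminus E_L$ and $E\setminus E_R$ guards $\mathcal P$.*

Let $W$ be the set of vertices that have all their edges in $E_F$ and have a neighbour with smaller $x$-coordinate.

*Claim 1. If $p$ sees only edges of $E_F$, then it sees a vertex of $W$.*

Let $p'$ be the first boundary point directly below $p$. It lies in the relative interior of a floor $F$. Apply Lemma 9 to the projection of $F$ onto the $(x,t)$-plane. We obtain a vertex $v$ of $F$ that has a neighbour with smaller $x$-coordinate, and such that $[p',v)$ lies in the relative interior of $F$.

Move a point $q$ from $p'$ towards $v$. Suppose that $[p,q)$ meets $\partial\mathcal P$ for some $q\neq v$. This is a closed condition on $q\in[p',v)$, because the boundary is flat near such a $q$. Take the first such $q$, and a boundary point $r\in(p,q)$. The relative interior of the triangle $pp'q$ lies in the interior of $\mathcal P$. So $p$ sees both $q$ and $r$, and the points just below $r$ are interior to $\mathcal P$.

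Some face containing $r$ is therefore a ceiling. To see this, take a vertical line that avoids the edges and meets a face very close to $r$. Follow it upwards from the interior points below $r$. The first face it meets is a ceiling, and this face contains $r$.

The point $r$ is not in the relative interior of this ceiling. Otherwise the segment $pq\subset\mathcal P$ would lie in the plane of that face, contrary to the genericity of $p$. So $r$ lies on an edge of a ceiling, which contradicts the hypothesis of the claim.

Hence no such $q$ exists, and $p$ sees $v$ by taking limits. Then $p$ sees every edge at $v$, so all these edges lie in $E_F$. Thus $v\in W$.

*Claim 2. Some set of at most $|E_F|/3$ edges covers all vertices of $W$.*

Apply the Tutte–Berge formula to the subgraph of the 1-skeleton induced by $W$. We obtain a set $S\subset W$ and the components $C$ of the subgraph induced by $W\setminus S$. Take a maximum matching, and add one edge at each unmatched vertex. This covers $W$ with
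$$|W|-|S|-\sum_C\lfloor|C|/2\rfloor=\sum_C\lceil|C|/2\rceil$$
edges.

At least one edge of the 1-skeleton leaves each $C$, because the leftmost vertex of $C$ has a neighbour further left. The 1-skeleton has no bridge, because every edge lies on a cycle in the boundary of a face. So at least two edges leave $C$.

Let $m_C$ be the number of edges with at least one end in $C$. All degrees are at least three, so $2m_C\ge3|C|+2$. Since $m_C$ is an integer, $m_C\ge3\lceil|C|/2\rceil$. The edge sets counted by the numbers $m_C$ are pairwise disjoint subsets of $E_F$. This proves the claim.

By the two claims, $\mathcal P$ is guarded by at most $m-\tfrac23|E_F|$ edges. The same holds for $E_C$ by symmetry. So $m-s$ edges suffice, where
$$s=\max\left\{|E_L|,\ |E_R|,\ \tfrac23|E_F|,\ \tfrac23|E_C|\right\}.$$
Finally, $m\le s+s+\tfrac32s+\tfrac32s=5s$, so $m-s\le4m/5$. ∎

## 6. What remains open

The worst-case proportion of edges needed as guards lies asymptotically between $1/2$ and $4/5$; we do not determine it. Our counterexamples are extremely large, because they use the density Hales–Jewett theorem twice, and a small counterexample would be of interest. The construction uses many edge directions, so it does not address Urrutia's separate conjecture of $m/12+O(1)$ for orthogonal polyhedra.
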